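\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}

\title{Distinct intersection sizes of subspaces and the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-dimensional linear subspace of $\R^n$ contains between $1$ and $2^k$ points of the hypercube $\{0,1\}^n$. We study the set $H(k)$ of integers which arise in this way, with no restriction on $n$.

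Our main theorem states that $|H(k)|\leq 2^k k^{-3/2+o(1)}$. Thus almost every integer up to $2^k$ is missing from $H(k)$, where previously only a constant proportion was known to be missing. This proves a conjecture of Groenland and Johnston in a strong form.

We also determine the order of the number of intersection sizes of constant density. For fixed $\rho\in(0,1]$ there are $\Theta(k^{2^M-1})$ elements of $H(k)$ which are at least $\rho 2^k$, where $M=\lfloor\log_2(1/\rho)\rfloor$.

Both proofs use small ball estimates to show that a large intersection is governed by a few linear forms.
\end{abstract}

\section{Introduction}

This paper concerns the number of vertices of a hypercube which can lie on a subspace of given dimension. For $k\in\mathbb N$, the set of \emph{intersection sizes} is defined by:
\[
H(k):=\big\{\,|S\cap\{0,1\}^n| \;:\; n\geq k \text{ and } S \text{ is a $k$-dimensional linear subspace of } \R^n\big\}.
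\]
It is well known that $H(k)\subset\{1,\ldots,2^k\}$; see Lemma \ref{lem: odlyzko}. Allowing affine subspaces gives no further positive values, since any vertex can be moved to the origin by reflections. So $H(k)$ lists the possible numbers of $0/1$ solutions to a real linear system with $k$ degrees of freedom, when there is at least one such solution.

The study of this set, often denoted $H(\infty,k)$, was initiated by Melo and Winter \cite{MW}. They conjectured that its elements above $2^{k-1}$ are exactly the numbers $2^{k-1}+2^i$ with $0\le i<k$, and that it contains every positive integer up to $2^{k-1}$. Groenland and Johnston \cite{GJ} resolved both conjectures, by structural arguments and a computer search:
\begin{itemize}
\item[(a)] For $k\geq 6$ the first conjecture is correct once the single value $35\cdot 2^{k-6}$ is added.
\item[(b)] The second conjecture is false: for $k\geq 8$ only three elements of $H(k)$ lie in the interval $[\frac{15}{32}2^k,\frac12 2^k]$.
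\end{itemize}
These results give $|H(k)|\leq(\frac{15}{32}+o(1))2^k$, but they do not exclude any integer below $\frac{15}{32}2^k$. Groenland and Johnston proposed that values continue to be missed at every constant density.

\begin{conjecture}[Groenland--Johnston \cite{GJ}]\label{conj: GJ}
For every $M\in\mathbb N$ there is $\varepsilon>0$ such that $|H(k)\cap[0,2^{k-M}]|\leq(1-\varepsilon)2^{k-M}$ for all sufficiently large $k$.
\end{conjecture}

They further asked whether a positive proportion of the integers in $[\alpha2^k,\beta2^k]$ is missing, for any fixed $0<\alpha<\beta<1$. Our main result shows that $H(k)$ is in fact polynomially sparse.

\begin{thm}\label{thm: main}
As $k\to\infty$ we have:
\[
|H(k)|\leq \frac{2^k}{k^{3/2-o(1)}}.
\]
\end{thm}

This proves Conjecture \ref{conj: GJ} and answers the accompanying question.

\begin{cor}
For any fixed $0\leq\alpha<\beta\leq1$, the proportion of the integers in $[\alpha2^k,\beta2^k]$ which belong to $H(k)$ tends to $0$ as $k\to\infty$.
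\end{cor}

We expect that the exponent $3/2$ is best possible, although we do not prove this. The reason is explained in Section \ref{sec: concluding}.

Our second result concerns intersections of constant density, where much more can be said. By (a) and (b), the number of intersection sizes which are at least $\rho2^k$ is bounded for fixed $\rho>1/2$, and is linear in $k$ for $\rho\in[15/32,1/2]$. A construction of Melo and Winter \cite[Proposition 2.7]{MW} gives $\Omega(k^M)$ such sizes for $\rho=2^{-M}$. We find the correct order for every $\rho$.

\begin{thm}\label{thm: constant}
Fix $\rho\in(0,1]$ and let $M:=\lfloor\log_2(1/\rho)\rfloor$. Then:
\[
\big|H(k)\cap[\rho2^k,2^k]\big|=\Theta_\rho\big(k^{2^M-1}\big).
\]
\end{thm}

Two special families of subspaces have been studied in other language. The number of open sets of a topology on $k$ points lies in $H(k)$, and its possible values were investigated by Stanley \cite{Stanley} and by Ragnarsson and Tenner \cite{RT}, among others. The same holds for the number of independent sets of a $k$-vertex graph. Kov\'acs and Nagy \cite{KN} proved that the latter takes $O(2^kk^{-1/5})$ values, and that it takes $2^{k-o(k)}$ values for infinitely many $k$. In particular, the saving in Theorem \ref{thm: main} cannot be made exponential.

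The case of graphs suggests a strategy. If a graph has many independent sets then it has a small vertex cover. Once we fix the intersection of an independent set with this cover, every other vertex is either forbidden or free, so the number of independent sets is a sum of few powers of two. Groenland and Johnston condition in a similar way on the centres of the star-shaped systems which arise in \cite{GJ}. The difficulty with general subspaces is that a single equation can involve all the variables and still hold with probability of order $k^{-1/2}$. For most of the range needed in Theorem \ref{thm: main} there is then no small set of coordinates on which to condition.

We condition on the values of $O(\log k)$ linear forms instead. Small ball estimates show that suitable forms exist, and that their coefficient matrix has few distinct columns. We then choose a precision $b$ at which the leading $b$ binary digits of the intersection size can essentially be recovered from $o(b)$ bits of information. Very few integers have this property.

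The tools we need are collected in Section \ref{sec: tools}. In Section \ref{sec: structure} we describe the structure of large intersections. Theorem \ref{thm: main} is proved in Section \ref{sec: main} and Theorem \ref{thm: constant} in Section \ref{sec: constant}. We discuss lower bounds in Section \ref{sec: concluding}.

\medskip
\noindent\textbf{Notation.} We write $[k]:=\{1,\ldots,k\}$, and all logarithms are to base $2$. The support $\supp(L)$ of a linear form $L$ on $\R^k$ is the set of indices at which its coefficient is non-zero. An \emph{affine basis} of an affine subspace $W$ is an affinely independent set whose affine hull is $W$. Unless stated otherwise, in probabilistic statements $x_1,x_2,\ldots$ are independent and uniform on $\{0,1\}$.

\section{Tools}\label{sec: tools}

We begin with an observation used by Odlyzko \cite{Odlyzko}. It holds because a $d$-dimensional affine subspace projects bijectively onto some set of $d$ coordinates.

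\begin{lem}\label{lem: odlyzko}
A $d$-dimensional affine subspace of $\R^m$ contains at most $2^d$ points of $\{0,1\}^m$.
\end{lem}

We will use three small ball estimates. The first is due to Erd\H{o}s \cite{Erdos}.

\begin{thm}[\textbf{Erd\H{o}s--Littlewood--Offord}]\label{thm: ELO}
If $a_1,\ldots,a_m$ are non-zero reals and $v\in\R$, then:
\[
\bP\Big(\sum_{j}x_ja_j=v\Big)\leq 2^{-m}\binom{m}{\lfloor m/2\rfloor}\leq m^{-1/2}.
\]
\end{thm}

The second is due to S\'ark\"ozy and Szemer\'edi \cite{SS}, and it is the source of the exponent in Theorem \ref{thm: main}.

\begin{thm}[\textbf{S\'ark\"ozy--Szemer\'edi}]\label{thm: SS}
There is an absolute constant $C$ with the following property. If there are $D\geq1$ distinct vectors among $a_1,\ldots,a_m\in\R^s$, then $\bP\big(\sum_jx_ja_j=v\big)\leq CD^{-3/2}$ for all $v\in\R^s$.
\end{thm}

This is usually stated for distinct positive reals. To obtain the version above, apply a generic linear functional, select at least $(D-1)/2$ distinct images of the same sign, and condition on the other variables.

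The third estimate is a Hal\'asz-type inequality \cite{Halasz}, and is a special case of a result of Ferber, Jain and Zhao \cite{FJZ}. We recall the short Fourier argument.

\begin{lem}\label{lem: halasz}
Let $\ell\geq2$ be even and let $a_1,\ldots,a_m\in\R^s$. Suppose that there are disjoint sets $B_1,\ldots,B_\ell\subset[m]$ of size $d$, each of which indexes linearly independent vectors. Then for all $v\in\R^s$:
\[
\bP\Big(\sum_jx_ja_j=v\Big)\leq\bigg(2^{-\ell}\binom{\ell}{\ell/2}\bigg)^d.
\]
\end{lem}

\begin{proof}
Identify the additive group generated by the $a_j$ with $\Z^q$, and let $\theta$ be uniform on $(\R/\Z)^q$. Fourier inversion and H\"older's inequality bound the probability by:
\[
\bE\prod_{j\in[m]}|\cos(\pi\theta\cdot a_j)|\leq\prod_{i\in[\ell]}\Big(\bE\prod_{j\in B_i}\cos^\ell(\pi\theta\cdot a_j)\Big)^{1/\ell}.
\]
The vectors indexed by $B_i$ satisfy no non-trivial integer relation, so the variables $\theta\cdot a_j$ with $j\in B_i$ are independent and uniform on $\R/\Z$. The lemma follows, as $\int_0^1\cos^\ell(\pi t)\,dt=2^{-\ell}\binom{\ell}{\ell/2}$.
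\end{proof}

Our linear forms have arbitrary real coefficients. The following standard count allows us to describe the resulting conditions with few bits.

\begin{lem}\label{lem: quadrics}
Let $P\subset\R^m$ be finite. At most $(|P|+1)^{(m+1)^2}$ subsets of $P$ are the common zero set in $P$ of a family of polynomials of degree at most $2$.
\end{lem}

\begin{proof}
The polynomials of degree at most $2$ form a space of dimension at most $(m+1)^2$. Given a zero set $Z\subset P$, we can therefore choose $Z'\subset Z$ with $|Z'|\leq(m+1)^2$ whose evaluation functionals span those of $Z$. A point of $P$ lies in $Z$ if and only if it is a zero of every such polynomial which vanishes on $Z'$. Hence $Z'$ determines $Z$.
\end{proof}

\section{The structure of large intersections}\label{sec: structure}

\subsection{Patterns and constraints}

We use the parametrisation of Melo and Winter \cite{MW}. A $k$-dimensional subspace $S\subset\R^n$ projects bijectively onto some $k$ coordinates, and on $S$ each other coordinate is a linear form in these. Thus $S\cap\{0,1\}^n$ is in bijection with a set of the form:
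\[
X=\big\{x\in\{0,1\}^k: L(x)\in\{0,1\}\text{ for all }L\in\cL\big\},
\]
where $\cL$ is a finite set of linear forms on $\R^k$. Conversely, every such set comes from a subspace. We call $X$ a \emph{pattern}, the forms in $\cL$ its \emph{constraints}, and $\mu(X):=|X|/2^k$ its \emph{density}. Then $H(k)$ is the set of sizes of patterns.

A dense pattern may have many linearly independent constraints. For example, the constraints $x_1+x_j$ with $2\leq j\leq k$ give a pattern of density more than $1/2$. Here each constraint involves only one further coordinate once $x_1$ is known. Our first lemma shows that this is a general phenomenon.

\begin{lem}\label{lem: few-forms}
Let $r\in\mathbb N$ and let $X$ be a pattern with $\mu(X)\geq2^{-r}$. Then there are linear forms $z_1,\ldots,z_s$ with $s\leq160r$ such that:
\begin{enumerate}[(i),nosep]
\item each $z_i$ takes values in $\{0,1\}$ on $X$;
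\item each constraint is a linear combination of $z_1,\ldots,z_s$ and at most one coordinate $x_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $z_i$ will be a constraint or a coordinate, so (i) will be automatic. We select them in two rounds.

Take $q\geq0$ maximal such that there are constraints $L_1,\ldots,L_q$ and disjoint $q$-element sets $B_1,\ldots,B_4\subset[k]$, on each of which the coefficient matrix of $L_1,\ldots,L_q$ is non-singular. We apply Lemma \ref{lem: halasz} with $\ell=4$ to each of the $2^q$ permitted values of $(L_1,\ldots,L_q)$, which gives $2^{-r}\leq2^q(3/8)^q$. As $(3/4)^3<1/2$, we have $q\leq3r$. In the first round we select $L_1,\ldots,L_q$ and the coordinates in $B:=B_1\cup\dots\cup B_4$. These are at most $15r$ forms.

Let $L\in\cL$. For each $i\in[4]$ we can subtract a combination of $L_1,\ldots,L_q$ from $L$ to obtain a form $L^{(i)}$ whose coefficients on $B_i$ are zero. If $j\in\supp(L^{(i)})$ then the coefficient matrix of $L_1,\ldots,L_q,L$ is non-singular on $B_i\cup\{j\}$. So if each set $\supp(L^{(i)})\setminus B$ had at least four elements, we could extend $B_1,\ldots,B_4$ by distinct new indices, contrary to the choice of $q$. It follows that $L$ differs from a combination of the selected forms by a form $L'$ with $|\supp(L')|\leq3$. We fix such an $L'$ for every constraint $L$.

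Now take a maximal sequence $L'_1,\ldots,L'_t$ of these remainders in which each support has at least two indices outside the union of the earlier supports. We claim that $t\leq48r$. Note that if $a,a'\neq0$ then $0,a,a',a+a'$ include at least three distinct numbers. Hence, by exposing the supports in order, for any two-element sets $T_1,\ldots,T_t\subset\R$ we have:
\[
\bP\big(L'_i(x)\in T_i\text{ for all }i\in[t]\big)\leq(3/4)^t.
\]
The forms from the first round take at most $2^{15r}$ joint values on $X$, and each joint value confines each $L'_i(x)$ to a two-element set. Therefore $2^{-r}\leq2^{15r}(3/4)^t$, which proves the claim.

In the second round we select the at most $3t\leq144r$ coordinates in the supports of $L'_1,\ldots,L'_t$. By maximality every remainder involves at most one other coordinate, which gives (ii).
\end{proof}

\subsection{Integer forms with few distinct columns}

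Write $z(x):=(z_1(x),\ldots,z_s(x))=\sum_{j\in[k]}x_ja_j$, where $a_1,\ldots,a_k\in\R^s$ are the \emph{columns} of $z$. We wish to bound the number of distinct columns using Theorem \ref{thm: SS}. A union bound over all of $\{0,1\}^s$ would cost a large power of $k$. We avoid this by first removing a small set of columns, after which the rank is bounded.

\begin{lem}\label{lem: few-columns}
Let $X$ be a pattern with $\mu:=\mu(X)\geq k^{-3/2}$. Let $z:\R^k\to\R^s$ be a linear map with $s=O(\log k)$ and $z(X)\subset\{0,1\}^s$. Then $z$ has $O(\mu^{-2/3}+k^{1/2}\log^2k)$ distinct columns.
\end{lem}

\begin{proof}
We may assume that $k$ is large. Define disjoint sets $B_1,B_2,\ldots\subset[k]$ in turn as follows. Let $V_i$ be the span of the columns indexed by $[k]\setminus(B_1\cup\dots\cup B_{i-1})$, and let $B_i$ index a basis of $V_i$ chosen from these columns. This basis is empty if $V_i=\{0\}$.

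Fix an even integer $\ell\in[k^{1/2},k^{1/2}+2]$. As $V_1\supset V_2\supset\cdots$, among the first $(s+1)\ell$ of these spaces there are $\ell$ consecutive ones which coincide, say $V_i=\dots=V_{i+\ell-1}=V$. Set $d:=\dim V$ and $R:=B_1\cup\dots\cup B_{i-1}$. Then $|R|\leq s(s+1)\ell=O(k^{1/2}\log^2k)$.

Once the coordinates in $R$ are fixed, $z(x)$ lies in a fixed translate of $V$. This translate contains at most $2^d$ points of $\{0,1\}^s$ by Lemma \ref{lem: odlyzko}, and so:
\begin{equation}\label{eqn: rank-bound}
\mu\leq2^d\max_{v\in\R^s}\bP\Big(\sum_{j\notin R}x_ja_j=v\Big).
\end{equation}
The columns outside $R$ include $\ell$ disjoint bases of $V$. By Lemma \ref{lem: halasz} and \eqref{eqn: rank-bound} we obtain $k^{-3/2}\leq(2k^{-1/4})^d$, which forces $d\leq6$. Applying Theorem \ref{thm: SS} to \eqref{eqn: rank-bound} now shows that there are $O(\mu^{-2/3})$ distinct columns outside $R$, as required.
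\end{proof}

We next replace $z$ by a map with coefficients in $\{-1,0,1\}$. To do so we pass to a maximal dissociated set of columns, a standard device in inverse Littlewood--Offord theory (see Tao and Vu \cite{TV}). The following proposition records everything that we need for Theorem \ref{thm: main}.

\begin{prop}\label{prop: structure}
Let $X$ be a pattern with $\mu:=\mu(X)\geq k^{-3/2}$. Then there are $m=O(\log k)$ and vectors $c_1,\ldots,c_k\in\{-1,0,1\}^m$ such that, with $u(x):=\sum_jx_jc_j$:
\begin{enumerate}[(i),nosep]
\item there are $O(\mu^{-2/3}+k^{1/2}\log^2k)$ distinct vectors among $c_1,\ldots,c_k$;
\item each constraint can be written as $L(x)=g_L(u(x))+\lambda_Lx_{j(L)}$, where $g_L$ is a linear form on $\R^m$, $\lambda_L\in\R$ and $j(L)\in[k]$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem: few-forms} with $r:=\lceil2\log k\rceil$, and let $a_1,\ldots,a_k\in\R^s$ be the columns of the resulting map $z$. Take a maximal set $E\subset[k]$ such that the $2^{|E|}$ subset sums of $(a_i)_{i\in E}$ are distinct, and set $m:=|E|$. Conditioning on the coordinates outside $E$ shows that $z(x)$ takes each value with probability at most $2^{-m}$. Thus $2^{-r}\leq2^{s-m}$, and $m\leq s+r=O(\log k)$.

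By the maximality of $E$, every column can be written as $a_j=\sum_{i\in E}(c_j)_ia_i$ with $c_j\in\{-1,0,1\}^E$. We use the same vector $c_j$ for equal columns, so (i) follows from Lemma \ref{lem: few-columns}. Since $z(x)=\sum_{i\in E}u(x)_ia_i$ is a linear function of $u(x)$, part (ii) follows from Lemma \ref{lem: few-forms}.
\end{proof}

\section{The Groenland--Johnston conjecture}\label{sec: main}

We now show that the intersection sizes above $2^kk^{-3/2+o(1)}$ are very sparse.

\begin{thm}\label{thm: sparse}
Fix $\varepsilon\in(0,1/10)$. For all sufficiently large $k$, at most $2^{k-k^{1-\varepsilon}/3}$ elements of $H(k)$ are larger than $2^kk^{-3/2+3\varepsilon}$.
\end{thm}

This gives $|H(k)|\leq(1+o(1))2^kk^{-3/2+3\varepsilon}$ for every small $\varepsilon>0$, so it implies Theorem \ref{thm: main}. Throughout this section $\varepsilon$ is fixed, $k$ is large, and implicit constants may depend on $\varepsilon$ but not on the pattern.

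\subsection{Choosing the precision}

Let $X$ be a pattern with $\mu(X)\geq k^{-3/2+3\varepsilon}$ and apply Proposition \ref{prop: structure}. As $\varepsilon<1/10$, there are $O(k^{1-2\varepsilon})$ distinct vectors $c_j$. The map $u$ sends $\{0,1\}^k$ into the box $Q:=\{-k,\ldots,k\}^m$, which satisfies $\log|Q|=O(\log^2k)$.

Let $\cL_0$ be the set of constraints with $\lambda_L=0$. For $j\in[k]$, let $\cL_j$ be the set of constraints with $\lambda_L\neq0$ and $j(L)=j$. We define:
\begin{align*}
Z_0&:=\big\{v\in Q: g_L(v)\in\{0,1\}\text{ for all }L\in\cL_0\big\},\\
Z_j&:=\big\{(v,t)\in Q\times\{0,1\}: g_L(v)+\lambda_Lt\in\{0,1\}\text{ for all }L\in\cL_j\big\}.
\end{align*}
With this notation:
\begin{equation}\label{eqn: X-description}
X=\big\{x\in\{0,1\}^k: u(x)\in Z_0\text{ and }(u(x),x_j)\in Z_j\text{ for all }j\in[k]\big\}.
\end{equation}

Given $v\in u(X)$, we say that $j$ is \emph{free} at $v$ if both $(v,0)$ and $(v,1)$ lie in $Z_j$, and that $j$ is \emph{forced} at $v$ otherwise. For $b>0$, let $U_b$ be the set of $v\in u(X)$ at which at most $b$ indices are forced. If $j$ is forced at $v$ then all $x\in X$ with $u(x)=v$ agree in coordinate $j$. Consequently:
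\begin{equation}\label{eqn: tail}
\big|\{x\in X:u(x)\notin U_b\}\big|\leq|Q|\,2^{k-b}.
\end{equation}
In particular $U_b\neq\emptyset$ whenever $b\geq k^{1-\varepsilon}$. For such $b$ we let $W_b$ denote the affine hull of $U_b$.

We will use one of the following precisions:
\[
b_i:=\frac{k}{(\log k)^{7i}}\quad\text{for }0\leq i\leq I,\qquad\text{where }I:=\bigg\lfloor\frac{\varepsilon\log k}{7\log\log k}\bigg\rfloor.
\]
They all lie in $[k^{1-\varepsilon},k]$ and they do not depend on $X$. Since $\R^m\supset W_{b_0}\supset\dots\supset W_{b_I}$, there is $i<I$ with:
\begin{equation}\label{eqn: small-jump}
d:=\dim W_{b_i}-\dim W_{b_{i+1}}\leq m/I=O(\log\log k).
\end{equation}
Fix such an $i$ and set $b:=b_i$, $b':=b_{i+1}$, $W:=W_b$ and $W':=W_{b'}$. We call $b$ the \emph{precision} of $X$, and we define its \emph{truncation} by:
\[
X^*:=\{x\in X:u(x)\in W\}.
\]
As $U_b\subset W$, it follows from \eqref{eqn: tail} that:
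\begin{equation}\label{eqn: approximation}
|X^*|\leq|X|\leq|X^*|+|Q|\,2^{k-b}.
\end{equation}

\subsection{Counting truncations}

The next lemma is the main step. The point is that $W'$ is spanned by a few points at which few indices are forced, so only a small set of indices can be forced anywhere on $W'$. The remaining indices can behave in only a few ways on $W$, because $W'$ has small codimension in $W$.

\begin{lem}\label{lem: encoding}
Fix $b\in\{b_0,\ldots,b_{I-1}\}$. As $X$ ranges over the patterns with density at least $k^{-3/2+3\varepsilon}$ and precision $b$, the quantity $|X^*|$ takes at most $2^{b/4}$ values.
\end{lem}

\begin{proof}
Choose an affine basis $v_0,\ldots,v_h$ of $W'$ from $U_{b'}$, and extend it to an affine basis of $W$ by adding $w_1,\ldots,w_d\in U_b$. Let $J$ be the set of indices which are forced at one or more of $v_0,\ldots,v_h$. Then:
\begin{equation}\label{eqn: J-bound}
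|J|\leq(m+1)b'=O(b/\log^6k).
\end{equation}
For $i\in[d]$, let $\varphi_i$ be the affine function on $W$ which equals $1$ at $w_i$ and $0$ at the other basis points.

We first describe the constraints attached to an index $j\notin J$. Let $L\in\cL_j$. At each $v_i$ both $g_L(v_i)$ and $g_L(v_i)+\lambda_L$ lie in $\{0,1\}$. As $\lambda_L\neq0$, this gives $\lambda_L=\pm1$. Set $g:=g_L$ if $\lambda_L=1$ and $g:=1-g_L$ if $\lambda_L=-1$. In either case the condition which $L$ imposes on $(v,t)$ is $g(v)+t\in\{0,1\}$.

Both values of $t$ satisfy this condition at each $v_i$, so $g(v_0)=\dots=g(v_h)=0$. At least one value of $t$ satisfies it at each $w_i$, because $w_i\in u(X)$. Thus $\gamma:=(g(w_1),\ldots,g(w_d))$ lies in $\{-1,0,1\}^d$, and $g=\sum_i\gamma_i\varphi_i$ on $W$. On $W\times\{0,1\}$ the condition therefore reads:
\begin{equation}\label{eqn: type}
\Big(t+\sum_{i\in[d]}\gamma_i\varphi_i\Big)\Big(t-1+\sum_{i\in[d]}\gamma_i\varphi_i\Big)=0.
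\end{equation}
The polynomials of degree at most $2$ in $t,\varphi_1,\ldots,\varphi_d$ form a space of dimension at most $(d+2)^2$. So among the vectors $\gamma$ arising from $\cL_j$ we can choose at most $(d+2)^2$ whose equations \eqref{eqn: type} imply all the others. We call the chosen set of vectors the \emph{type} of $j$. Together with the ordered basis of $W$, it determines $Z_j\cap(W\times\{0,1\})$. By \eqref{eqn: small-jump}, the number of possible types is at most:
\[
(3^d+1)^{(d+2)^2}=2^{O((\log\log k)^3)}=k^{o(1)}.
\]

We now record the following information about $X$.
\begin{enumerate}[(i)]
\item The numbers $m,h,d,|J|$ and the points $v_0,\ldots,v_h,w_1,\ldots,w_d\in Q$. This takes $O(\log^3k)$ bits.
\item The set $Z_0$. Since $y\in\{0,1\}$ is equivalent to $y(y-1)=0$, Lemma \ref{lem: quadrics} shows that $O(\log^4k)$ bits suffice.
\item A list of the pairs $(c_j,Z_j)$ with $j\in J$. By Lemma \ref{lem: quadrics} each pair takes $O(\log^4k)$ bits, so by \eqref{eqn: J-bound} the list takes $O(b/\log^2k)$ bits.
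\item The multiset of pairs $(c_j,\text{type of }j)$ with $j\notin J$. There are $O(k^{1-2\varepsilon})$ distinct vectors $c_j$, so at most $k^{1-2\varepsilon+o(1)}$ distinct pairs occur. Each of them can be recorded with its multiplicity in $O(\log k)$ bits, for a total of at most $k^{1-2\varepsilon+o(1)}$ bits.
\end{enumerate}
As $b\geq k^{1-\varepsilon}$, we have used $o(b)$ bits in all. This information determines $W$ and $Z_0$. It also determines the pairs $\big(c_j,\,Z_j\cap(W\times\{0,1\})\big)$ for $j\in[k]$, up to a permutation of $[k]$. By \eqref{eqn: X-description} it determines $X^*$ up to a permutation of the coordinates, and hence it determines $|X^*|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm: sparse}}]
Consider the patterns with density at least $k^{-3/2+3\varepsilon}$ and a given precision $b$. By Lemma \ref{lem: encoding} there are at most $2^{b/4}$ possibilities for $|X^*|$. By \eqref{eqn: approximation} each of them leaves at most $2^{k-b+O(\log^2k)}+1\leq2^{k-3b/4}$ possibilities for $|X|$, where we use that $k^{1-\varepsilon}\leq b\leq k$. Summing over the precisions, the number of sizes is at most:
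\[
\sum_{i<I}2^{k-b_i/2}\leq\log k\cdot2^{k-k^{1-\varepsilon}/2}\leq2^{k-k^{1-\varepsilon}/3}.\qedhere
\]
\end{proof}

\section{Intersections of constant density}\label{sec: constant}

In this section we prove Theorem \ref{thm: constant}. We fix $\rho\in(0,1]$ and set $M:=\lfloor\log(1/\rho)\rfloor$, so that $2^{-M-1}<\rho\leq2^{-M}$.

\subsection{The upper bound}

At constant density the forms from Lemma \ref{lem: few-forms} have bounded support, and it follows that $|X|$ is a sum of a bounded number of powers of two. To obtain the right exponent we need to count how many of these powers can vary independently. We do this by a rank argument modulo $2$.

\begin{prop}\label{prop: upper}
We have $|H(k)\cap[\rho2^k,2^k]|=O_\rho(k^{2^M-1})$.
\end{prop}

\begin{proof}
Let $X$ be a pattern with $\mu(X)\geq\rho$ and apply Lemma \ref{lem: few-forms} with $r:=M+1$. Each $z_i$ lies in $\{0,1\}$ with probability at least $\rho$, so Theorem \ref{thm: ELO} gives $|\supp(z_i)|\leq4\rho^{-2}$. Thus $K:=\bigcup_i\supp(z_i)$ has size $O_\rho(1)$, and each constraint involves at most one coordinate outside $K$.

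Let $Y\subset\{0,1\}^K$ be the projection of $X$. For $y\in Y$ and $j\notin K$, let $A_j(y)\subset\{0,1\}$ be the set of values of $x_j$ which, together with $y$, satisfy all constraints involving $x_j$. The points of $X$ above $y$ form the non-empty product $\prod_{j\notin K}A_j(y)$. Setting $F_j:=\{y\in Y:|A_j(y)|=2\}$ and $f(y):=|\{j\notin K:y\notin F_j\}|$, we obtain:
\begin{equation}\label{eqn: powers}
|X|=2^{k-|K|}\sum_{y\in Y}2^{-f(y)}.
\end{equation}

Choose $T=T(\rho)$ with $\rho-2^{-T}>2^{-M-1}$. Call an index $j\notin K$ \emph{popular} if at least $T$ indices $j'\notin K$ satisfy $F_{j'}=F_j$. As $Y$ has a bounded number of subsets, only $O_\rho(1)$ indices are not popular. Let $Y_0$ be the set of $y\in Y$ which lie in $F_j$ for every popular $j$. Every $y\in Y\setminus Y_0$ has $f(y)\geq T$, so \eqref{eqn: powers} gives $\rho\leq2^{-|K|}|Y_0|+2^{-T}$. Hence:
\begin{equation}\label{eqn: Y0}
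|Y_0|>2^{|K|-M-1}.
\end{equation}

Now consider a constraint involving a popular coordinate $x_j$. Both values of $x_j$ satisfy it at a point of $Y_0$, so the coefficient of $x_j$ is $\pm1$. As in the proof of Lemma \ref{lem: encoding}, the constraint is equivalent to $g(y)+x_j\in\{0,1\}$ for an affine function $g$ on $\R^K$. This function takes values in $\{-1,0,1\}$ on $Y$, and the constraint allows both values of $x_j$ at $y$ exactly when $g(y)=0$.

Let $\mathcal G$ be the set of all the functions $g$ which arise in this way, and let $d$ be the dimension of their span. They all vanish on the non-empty set $Y_0$, so their common zero set is an affine subspace of dimension $|K|-d$ containing $Y_0$. By Lemma \ref{lem: odlyzko} and \eqref{eqn: Y0} we have $d\leq M$.

The integer matrix $(g(y))_{g\in\mathcal G,\,y\in Y}$ thus has rank at most $M$ over $\R$, and so it has rank at most $M$ modulo $2$. Grouping the points of $Y$ by their columns modulo $2$ gives a partition of $Y$ into at most $2^M$ classes. Since the entries lie in $\{-1,0,1\}$, the class of $y$ determines which functions in $\mathcal G$ vanish at $y$. It therefore determines the popular indices $j$ with $y\notin F_j$. In particular the zero column corresponds to $Y_0$, and we may write the partition as $Y=Y_0\cup Y_1\cup\dots\cup Y_q$ with $q\leq2^M-1$.

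Let $e_i\in\{0,\ldots,k\}$ be the number of popular indices counted by $f(y)$ for $y\in Y_i$, so that $e_0=0$. Then \eqref{eqn: powers} becomes:
\[
|X|=2^k\Big(\omega_0+\sum_{i\in[q]}\omega_i2^{-e_i}\Big),\qquad\text{where }\omega_i:=2^{-|K|}\sum_{y\in Y_i}2^{-(f(y)-e_i)}.
\]
Both $|K|$ and the non-negative integers $f(y)-e_i$ are $O_\rho(1)$, so there are $O_\rho(1)$ possibilities for $(\omega_0,\ldots,\omega_q)$. For each of them there are at most $(k+1)^{2^M-1}$ possibilities for $(e_1,\ldots,e_q)$, which completes the proof.
\end{proof}

\subsection{The lower bound}

The matching construction uses only constraints of the form $x_i+x_j$. Thus the order in Theorem \ref{thm: constant} is already attained by numbers of independent sets in graphs.

\begin{prop}\label{prop: lower}
We have $|H(k)\cap[2^{k-M},2^k]|=\Omega_M(k^{2^M-1})$.
\end{prop}

\begin{proof}
The case $M=0$ is clear, so assume that $M\geq1$ and that $k$ is large. Choose a vector $\mathbf n=(n_A)$ of positive integers $n_A\leq k/2^{M+1}$, indexed by the non-empty sets $A\subset[M]$. There are $\Omega_M(k^{2^M-1})$ such vectors. Take disjoint sets $V_A\subset[k]\setminus[M]$ with $|V_A|=n_A$, and impose the constraint $x_i+x_j$ whenever $i\in A$ and $j\in V_A$. Let $X_{\mathbf n}$ be the resulting pattern.

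Suppose that $\{i\in[M]:x_i=1\}=P$. Then the coordinates in $V_A$ must be zero if $A\cap P\neq\emptyset$, and all other coordinates outside $[M]$ are unrestricted. Therefore:
\begin{equation}\label{eqn: construction}
|X_{\mathbf n}|=\sum_{P\subset[M]}2^{k-M-f_{\mathbf n}(P)},\qquad\text{where }f_{\mathbf n}(P):=\sum_{A:\,A\cap P\neq\emptyset}n_A.
\end{equation}
The term $P=\emptyset$ shows that $|X_{\mathbf n}|\geq2^{k-M}$.

If $P\neq P'$ then $f_{\mathbf n}(P)-f_{\mathbf n}(P')$ is a non-zero linear function of $\mathbf n$, as we see from the coefficient of $n_{\{i\}}$ for $i\in P\triangle P'$. So for all but $O_M(k^{2^M-2})$ vectors $\mathbf n$, the $2^M$ values of $f_{\mathbf n}$ are distinct. For these vectors \eqref{eqn: construction} is the binary expansion of $|X_{\mathbf n}|$, and the size leaves at most $(2^M)!$ possibilities for the function $f_{\mathbf n}$. Finally $f_{\mathbf n}$ determines $\mathbf n$ by M\"obius inversion, since:
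\[
\sum_{\emptyset\neq A\subset P}n_A=f_{\mathbf n}([M])-f_{\mathbf n}([M]\setminus P).
\]
Hence the patterns $X_{\mathbf n}$ have $\Omega_M(k^{2^M-1})$ distinct sizes.
\end{proof}

As $\rho\leq2^{-M}$, Propositions \ref{prop: upper} and \ref{prop: lower} together prove Theorem \ref{thm: constant}.

\section{Concluding remarks}\label{sec: concluding}

Theorem \ref{thm: main} settles the conjecture of Groenland and Johnston, and Theorem \ref{thm: constant} is sharp up to a constant factor. The order of $|H(k)|$ itself remains open.

There is a simple reason to expect a change of behaviour at density $k^{-3/2}$. Choose distinct integers $a_1,\ldots,a_{k+1}\in[4k]$. The sum $\sum_jx_ja_j$ has variance $O(k^3)$, so by Chebyshev's inequality it takes some value $v$ with probability $\Omega(k^{-3/2})$. The hyperplane $\{\sum_jx_ja_j=v\}$ has dimension $k$, and so it gives an element of $H(k)$ which is $\Omega(2^kk^{-3/2})$. There are far more than $2^k$ ways to choose the set of weights, and we see no reason for the resulting sizes to be confined to a sparse set. This is only a heuristic, but it suggests that Theorem \ref{thm: main} is tight.

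\begin{conjecture}
As $k\to\infty$ we have $|H(k)|=2^kk^{-3/2+o(1)}$.
\end{conjecture}

It would already be interesting to show that $|H(k)|\geq2^kk^{-C}$ for some constant $C$. One can ask the same of the smallest positive integer missing from $H(k)$, which by Theorem \ref{thm: main} is at most $2^kk^{-3/2+o(1)}$.

\end{document}
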